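\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Znu}{\Z^{\nu}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\core}{\mathcal{A}_{\circ}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dsf}{\delta_{\mathrm{s},1}}
\newcommand{\dss}{\delta_{\mathrm{s},2}}

\title{On supersymmetric dynamics of fermion lattice systems:\\ a short proof of Moriya's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriya proved that a nilpotent superderivation given by bounded finite-range fermionic charges generates a $C^*$-dynamics on the CAR algebra, and that it commutes with this dynamics when the supersymmetry is unbroken. This note gives a short self-contained proof. We observe that the time evolution preserves the closed graph of every linear map of the local algebra that commutes with the time derivation. This one fact both identifies the generator and yields all the commutation relations, with no estimate of boundary terms. As a complement we show that, for periodic models, the superderivation is norm-closable exactly when the supersymmetry is unbroken.
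\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetry can occur in lattice models that contain only fermions. Examples were found by Nicolai \cite{NIC} and by Fendley, Schoutens and de Boer \cite{FEN}. On an infinite lattice the supercharge of such a model is a divergent sum, but it still defines a superderivation $\delta$ of the local algebra. Moriya \cite{MOR} built a $C^*$-algebraic theory on this basis. His main theorem (Theorem 4.21 in the arXiv version) says that the closure of $\delta^*\delta+\delta\delta^*$ generates a time evolution, and that $\delta$ and its companions commute with this evolution if a supersymmetric state exists. The existence part is applied in \cite{MORerg,MORext}, which refer to \cite{MOR} for the proof. We know of no other proof of the whole theorem.

Here we prove the same theorem, under the same hypotheses, by a much shorter argument. No result of \cite{MOR} is assumed. Apart from elementary functional analysis we need two textbook facts. The CAR algebra is simple, that is, it has no non-trivial closed two-sided ideal \cite{BR}. The generator of a strongly continuous one-parameter group on a Banach space is closed \cite{EN}.

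Several ingredients are classical. The count of multiple commutators and its use for the infinite-volume limit are Robinson's \cite{ROB}, see also \cite[Sect.~6.2]{BR}. Its application to the square of a supercharge follows \cite{MOR}. (Lieb--Robinson bounds offer another route to the dynamics of lattice fermions \cite{BP,NSY}, but we do not need them.) Our use of power series is in the spirit of Nelson's analytic vectors \cite{NEL}, and Corollary \ref{coro:core} adapts the standard proof that a dense invariant domain is a core \cite[Proposition II.1.7]{EN}. Closability in the presence of an invariant state goes back to Bratteli and Robinson \cite{BR75} for derivations, and is proved for superderivations in \cite{MOR}. We derive it from the separating ideal, a familiar tool of automatic continuity theory \cite{SIN}. The simplification comes mainly from Proposition \ref{prop:graph} and from using it twice.

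The note is arranged as follows. Sect.~\ref{sec:NOT} fixes the terminology and treats closability. Sect.~\ref{sec:OVER} compares our approach with the original one. Sect.~\ref{sec:SUSY} proves the main result, Theorem \ref{thm:main}. The last two sections are not needed for the proof. Sect.~\ref{sec:EX} shows that the assumption of unbroken supersymmetry cannot be dropped, and Sect.~\ref{sec:ABS} records the general form of the argument.

\section{Notation}
\label{sec:NOT}

\subsection{Superderivations}

Let $\Fl$ be a unital $C^*$-algebra with a grading $\gamma$, that is, a $*$-automorphism with $\gamma^2=\mathrm{id}$. An element $F$ is even if $\gamma(F)=F$ and odd if $\gamma(F)=-F$. Let $\core$ be a dense unital $*$-subalgebra with $\gamma(\core)=\core$. By a \emph{superderivation} we mean a linear map $\delta:\core\to\core$ such that
\[
\delta\gamma=-\gamma\delta,\qquad \delta(AB)=\delta(A)B+\gamma(A)\delta(B).
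\]
Its conjugate and its two hermite combinations are
\begin{equation}
\label{eq:conj}
\delta^*(A):=-\delta\bigl(\gamma(A^*)\bigr)^*,\qquad
\dsf:=\delta+\delta^*,\qquad \dss:=i(\delta-\delta^*).
\end{equation}
For odd $Q\in\core$, the graded commutator $\ad Q(F):=QF-\gamma(F)Q$ is a superderivation. Direct substitution gives
\begin{equation}
\label{eq:ad}
(\ad Q)^*=\ad Q^*,\qquad (\ad Q)^2(F)=[Q^2,F].
\end{equation}

For a linear map $T:\core\to\core$ put
\[
\Gr(T):=\text{the norm closure of }\{(A,T(A))\,;\,A\in\core\}\text{ in }\Fl\oplus\Fl .
\]
The map $T$ is \emph{norm-closable} if $(0,B)\in\Gr(T)$ implies $B=0$. In that case $\Gr(T)$ is the graph of the closure $\overline{T}$.

\subsection{Supersymmetric states}

\begin{defn}
A state $\varphi$ is \emph{supersymmetric} for $\delta$ if $\varphi(\delta(A))=0$ for all $A\in\core$. The supersymmetry is \emph{unbroken} if such a state exists, and \emph{broken} otherwise.
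\end{defn}

By \eqref{eq:conj}, a state that is supersymmetric for $\delta$ is also supersymmetric for $\delta^*$, $\dsf$ and $\dss$.

\begin{prop}
\label{prop:closable}
If $\Fl$ is simple, then a superderivation $\delta$ that has a supersymmetric state $\varphi$ is norm-closable.
\end{prop}

\begin{proof}
Consider the closed subspace $\mathcal{J}:=\{B\,;\,(0,B)\in\Gr(\delta)\}$. If $A_n\to0$ and $\delta(A_n)\to B$, then for $C,D\in\core$ we have $CA_nD\to0$ and
\[
\delta(CA_nD)=\delta(C)A_nD+\gamma(C)\delta(A_n)D+\gamma(CA_n)\delta(D)\longrightarrow\gamma(C)BD .
\]
As $\core=\gamma(\core)$ is dense, $\mathcal{J}$ is a two-sided ideal of $\Fl$. It is proper because $\varphi$ vanishes on it. Hence $\mathcal{J}=\{0\}$.
\end{proof}

\section{Overview}
\label{sec:OVER}

The superderivation $\delta$ commutes with $d=\delta^*\delta+\delta\delta^*$ on the local algebra for algebraic reasons. The difficulty is to pass from $d$ to the time evolution $\alpha_t$, since $\delta$ is in general unbounded and $\alpha_t$ need not preserve the local algebra. One has to approximate $\alpha_t(A)$ by local elements whose images under $\delta$ also converge.

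In \cite{MOR} the approximants are finite-volume evolutions. These do not commute with $\delta$, and a boundary term appears at every order in $t$. The longest step of the original proof bounds these terms by a second multiple-commutator estimate, shows that their sum tends to zero, and then enlarges the time interval by further limits.

We use the Taylor polynomials of $\alpha_t(A)$ instead. They commute with $\delta$ exactly. Their images under $\delta$ are the Taylor polynomials of $\alpha_t(\delta(A))$, so no second estimate is required. We state the outcome as the invariance of $\Gr(\delta)$, which extends from short times to all times by the group law. The same statement for $\Gr(d)$ identifies the generator.

\section{Supersymmetric fermion lattice systems}
\label{sec:SUSY}

\subsection{Superderivations from local fermionic charges}

From now on $\Fl$ is the CAR algebra generated by $a_i$, $i\in\Znu$, with $\{a_i^*,a_j\}=\delta_{i,j}1$ and $\{a_i,a_j\}=0$. The grading is given by $\gamma(a_i)=-a_i$. The letters $I,X,Y,\Lambda$ denote non-empty finite subsets of $\Znu$, and diameters refer to the maximum norm. The $a_i$ with $i\in I$ generate a full matrix algebra $\Fl(I)$, and $\core:=\bigcup_I\Fl(I)$ is the local algebra. Two homogeneous elements localized in disjoint sets anticommute if both are odd, and commute otherwise.

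\begin{defn}
\label{defn:Psi}
A \emph{bounded finite-range assignment of local fermionic charges} is a family of odd elements $\Psi(X)\in\Fl(X)$ such that $\|\Psi\|_\infty:=\sup_X\|\Psi(X)\|<\infty$ and, for some integer $r\ge0$, $\Psi(X)=0$ whenever $\operatorname{diam}X>r$. Its superderivation is
\[
\delta(A):=\sum_X\ad\Psi(X)(A),\qquad A\in\core .
\]
We call $\Psi$ \emph{nilpotent} if $\delta^2=0$.
\end{defn}

For $A\in\Fl(I)$ only the sets $X$ that meet $I$ contribute, so the sum is finite. No translation covariance is assumed. By \eqref{eq:ad}, $\delta^*$ is the superderivation of the assignment $X\mapsto\Psi(X)^*$. Thus all the maps in \eqref{eq:conj} are superderivations, and
\begin{equation}
\label{eq:q}
\dsf=\sum_X\ad q_X,\qquad q_X:=\Psi(X)+\Psi(X)^* .
\end{equation}

\subsection{Supersymmetry relations on the local algebra}

Fix a nilpotent $\Psi$ as in Definition \ref{defn:Psi}, and put $d:=\delta^*\delta+\delta\delta^*$ on $\core$.

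\begin{lem}
\label{lem:alg}
We have $d=\dsf^{\,2}$, and $d$ commutes with $\delta$, $\delta^*$, $\dsf$ and $\dss$.
\end{lem}

\begin{proof}
From \eqref{eq:conj} and $\gamma\delta\gamma=-\delta$ we get $(\delta^*)^2(A)=-\delta^2(A^*)^*=0$. Therefore $d=(\delta+\delta^*)^2$, $\delta d=\delta\delta^*\delta=d\delta$ and $\delta^*d=\delta^*\delta\delta^*=d\delta^*$.
\end{proof}

\subsection{Supersymmetric $C^*$-dynamics}

\subsubsection{Iterated commutators}

Let $Q_\Lambda:=\sum_{X\subset\Lambda}q_X$, an odd self-adjoint element, and let
\[
d_\Lambda:=(\ad Q_\Lambda)^2=[Q_\Lambda^2,\;\cdot\;].
\]
By \eqref{eq:q}, $\ad Q_\Lambda$ agrees with $\dsf$ on any given local element once $\Lambda$ is large enough. Applying this $2n$ times, we obtain for each $A\in\core$ and each $n$
\begin{equation}
\label{eq:stable}
d_\Lambda^{\,n}(A)=d^n(A)\quad\text{for all sufficiently large }\Lambda .
\end{equation}
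The next lemma is the only estimate in the proof. Set
\[
m:=(4r+1)^\nu,\qquad c:=8m4^m\|\Psi\|_\infty^2,
\]
and say that $A$ has \emph{size} $k$ if $A\in\Fl(I)$ for some $I$ with at most $km$ sites.

\begin{lem}
\label{lem:est}
If $A$ has size $k$, then for all $\Lambda$ and $n\ge0$
\[
\|d_\Lambda^{\,n}(A)\|\le k(k+1)\cdots(k+n-1)\,c^n\|A\| .
\]
\end{lem}

\begin{proof}
Since $q_X$ and $q_Y$ anticommute for disjoint $X$ and $Y$,
\[
Q_\Lambda^2=\sum_{X,Y\subset\Lambda,\ X\cap Y\ne\emptyset}q_Xq_Y .
\]
For a non-zero term, $X\cup Y$ has diameter at most $2r$, so it lies in the cube of $m$ sites centred at any of its points. Hence $|X\cup Y|\le m$, and a given site belongs to $X\cup Y$ for at most $4^m$ non-zero terms. The even element $q_Xq_Y$ commutes with $\Fl(I)$ unless $X\cup Y$ meets $I$. So $d_\Lambda(A)$ is a sum of at most $km4^m$ commutators $[q_Xq_Y,A]$, each of size $k+1$ and of norm at most $8\|\Psi\|_\infty^2\|A\|$. Their norms add up to at most $kc\|A\|$. The claim follows by induction on $n$, for all $k$ at once.
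\end{proof}

\subsubsection{The time evolution}

\begin{prop}
\label{prop:time}
There is a strongly continuous one-parameter group $\{\alpha_t\,;\,t\in\R\}$ of $*$-automorphisms of $\Fl$ such that
\begin{equation}
\label{eq:series}
\alpha_t(A)=\sum_{n=0}^\infty\frac{(it)^n}{n!}\,d^n(A)\qquad\text{for all }A\in\core\text{ and }c|t|<1 .
\end{equation}
\end{prop}

\begin{proof}
Consider the automorphisms $\alpha_t^\Lambda:=\exp(itd_\Lambda)=\operatorname{Ad}e^{itQ_\Lambda^2}$. Let $A$ have size $k$ and let $c|t|<1$. By Lemma \ref{lem:est}, the exponential series of $\alpha^\Lambda_t(A)$ is dominated, independently of $\Lambda$, by the binomial series of $\|A\|(1-c|t|)^{-k}$. By \eqref{eq:stable} and dominated convergence, $\alpha_t^\Lambda(A)$ tends to the right-hand side of \eqref{eq:series} as $\Lambda\nearrow\Znu$.

The maps $\alpha_t^\Lambda$ are isometries and $\core$ is dense, so they converge pointwise on $\Fl$ for $c|t|<1$. A product of pointwise convergent isometries converges pointwise to the product of the limits. Since $\alpha_t^\Lambda=(\alpha_{t/N}^\Lambda)^N$, the limit $\alpha_t$ therefore exists for every $t$, and $\alpha_s\alpha_t=\alpha_{s+t}$. Each $\alpha_t$ is an isometric $*$-homomorphism with inverse $\alpha_{-t}$. By \eqref{eq:series}, $t\mapsto\alpha_t(A)$ is continuous at $0$ for local $A$. Density and the group law give strong continuity.
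\end{proof}

\subsubsection{The time evolution preserves closed graphs}

\begin{prop}
\label{prop:graph}
Let $T:\core\to\core$ be a linear map with $Td=dT$. Then $\alpha_t\oplus\alpha_t$ maps $\Gr(T)$ into itself for every $t\in\R$.
\end{prop}

\begin{proof}
Let $A\in\core$ and $c|t|<1$. Applying \eqref{eq:series} to the two local elements $A$ and $T(A)$ gives
\[
\bigl(\alpha_t(A),\,\alpha_t(T(A))\bigr)=\sum_{n=0}^\infty\frac{(it)^n}{n!}\,\bigl(d^n(A),\,T(d^n(A))\bigr)\in\Gr(T).
\]
As $\alpha_t\oplus\alpha_t$ is continuous, it maps all of $\Gr(T)$ into $\Gr(T)$ when $c|t|<1$. For general $t$, write $\alpha_t=(\alpha_{t/N})^N$ with $c|t|<N$.
\end{proof}

The generator of $\alpha$ is $L(F):=\lim_{t\to0}(\alpha_t(F)-F)/(it)$, defined whenever the limit exists in norm.

\begin{coro}
\label{coro:core}
The derivation $d$ is norm-closable and $\overline{d}=L$.
\end{coro}

\begin{proof}
By \eqref{eq:series} the closed operator $L$ extends $d$, so its graph contains $\Gr(d)$. Conversely, let $F\in\core$. By Proposition \ref{prop:graph} with $T=d$, the pair $\bigl(\alpha_s(F),\alpha_s(d(F))\bigr)$ lies in $\Gr(d)$ for all $s$. Average it over $0\le s\le t$. Since $\frac{\mathrm{d}}{\mathrm{d}s}\alpha_s(F)=i\alpha_s(d(F))$, we obtain
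\[
\Bigl(\frac1t\int_0^t\alpha_s(F)\,\mathrm{d}s,\ \frac{\alpha_t(F)-F}{it}\Bigr)\in\Gr(d).
\]
For fixed $t>0$ both entries are continuous in $F$, so this holds for every $F\in\Fl$. If $F$ is in the domain of $L$, letting $t\to0$ gives $(F,L(F))\in\Gr(d)$.
\end{proof}

We have now reached the theorem of \cite{MOR}.

\begin{thm}[Moriya]
\label{thm:main}
Let $\Psi$ be a nilpotent bounded finite-range assignment of local fermionic charges on $\Znu$, with superderivation $\delta$.
\begin{enumerate}
\item[{\rm(1)}] There is a strongly continuous one-parameter group $\{\alpha_t\,;\,t\in\R\}$ of $*$-automorphisms of the CAR algebra whose generator is the norm closure of $\delta^*\delta+\delta\delta^*$ on $\core$.
\item[{\rm(2)}] Suppose that the supersymmetry is unbroken, and let $T$ be any of $\delta$, $\delta^*$, $\dsf$, $\dss$. Then $T$ is norm-closable, $\alpha_t(\core)$ is contained in the domain of $\overline{T}$, and
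\[
\overline{T}\bigl(\alpha_t(A)\bigr)=\alpha_t\bigl(T(A)\bigr)\qquad\text{for all }A\in\core,\ t\in\R .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:time} together with Corollary \ref{coro:core}. In (2), the superderivation $T$ has a supersymmetric state and $\Fl$ is simple. So $\Gr(T)$ is the graph of $\overline{T}$ by Proposition \ref{prop:closable}. By Lemma \ref{lem:alg} and Proposition \ref{prop:graph}, this graph contains $\bigl(\alpha_t(A),\alpha_t(T(A))\bigr)$.
\end{proof}

\begin{rem}
A strongly continuous group is determined by its generator, so $\alpha$ is the evolution constructed in \cite{MOR}. The proof also gives $\overline{T}\alpha_t=\alpha_t\overline{T}$ on the whole domain of $\overline{T}$, and it does so whenever $T$ is closable.
\end{rem}

\section{Examples}
\label{sec:EX}

The models of \cite{NIC} and \cite{FEN} have supersymmetric states, as verified in \cite[Sect.~5]{MOR}, so both parts of Theorem \ref{thm:main} apply to them. The introduction of \cite{MOR} conjectures that $\delta$ is norm-closable in the broken case as well. For periodic models the opposite is true. Here $\Psi$ is \emph{periodic} if it is covariant under the translations in $p\Znu$ for some $p\ge1$.

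\begin{prop}
\label{prop:broken}
For a periodic nilpotent $\Psi$ as in Definition \ref{defn:Psi}, the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The supersymmetry is broken.
\item[{\rm(b)}] There is an odd $O\in\core$ with $\delta(O)=1$.
\item[{\rm(c)}] $\delta$ is not norm-closable.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $P$ be the cone of positive invertible elements. It is open and convex in the self-adjoint part of $\Fl$. Suppose that the real subspace $\{\delta(A)+\delta(A)^*\,;\,A\in\core\}$ misses $P$. Then the Hahn--Banach theorem gives a real functional that vanishes on this subspace and is strictly positive on $P$. After normalization it defines a state $\varphi$ with $\operatorname{Re}\varphi(\delta(A))=0$ for all $A\in\core$. Replacing $A$ by $iA$ shows that $\varphi$ is supersymmetric, contrary to (a).

Hence the real part of some $\delta(A)$ lies in $P$. The same then holds for the even element
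\[
B:=\delta(A)+\gamma(\delta(A))=\delta(A-\gamma(A)),
\]
so $B$ is invertible in a matrix algebra $\Fl(I)$. Nilpotence gives $\delta(B)=0$, and $0=\delta(B^{-1}B)=\delta(B^{-1})B$ gives $\delta(B^{-1})=0$. Thus $O:=B^{-1}(A-\gamma(A))$ is odd and $\delta(O)=1$.

(b)$\Rightarrow$(c). Choose translates $O_1,O_2,\dots$ of $O$ by vectors of $p\Znu$, localized in pairwise disjoint sets, and put $S_n:=O_1+\dots+O_n$. Since $O_j^*$ and $O_l$ anticommute for $j\ne l$,
\[
\|S_n\|^2\le\|S_n^*S_n+S_nS_n^*\|\le2n\|O\|^2 .
\]
So $S_n/n\to0$, while $\delta(S_n/n)=1$.

(c)$\Rightarrow$(a). This follows from Proposition \ref{prop:closable}.
\end{proof}

The simplest counterexample to the conjecture has $\Psi(\{i\})=a_i$ for all $i$ and no other charges. One may take $O=a_0^*$. Periodicity is needed in Proposition \ref{prop:broken}: the single charge $\Psi(\{0\})=a_0$ gives broken supersymmetry with a bounded superderivation.

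\begin{rem}
For the extended Nicolai model an element as in (b) was found by Sannomiya, Katsura and Nakayama \cite{SKN}. The averaging in (b)$\Rightarrow$(c) is taken from \cite{MORext}, where its norm estimate is attributed to Lanford and Robinson and is used to show that the energy density of that model is positive. The consequence for closability is not drawn there.
\end{rem}

\section{Abstraction}
\label{sec:ABS}

In the proof of Theorem \ref{thm:main} each hypothesis has one role. Nilpotence gives Lemma \ref{lem:alg}, the lattice structure gives Proposition \ref{prop:time}, and the supersymmetric state gives closability. The rest uses neither the product nor the grading.

Indeed, let $\alpha$ be a strongly continuous one-parameter group on a Banach space, and let $d$ be a linear map of a dense subspace $\core$ into itself. Assume that the expansion \eqref{eq:series} holds for every $A\in\core$ on a neighbourhood of $t=0$ that does not depend on $A$. Then the proofs of Proposition \ref{prop:graph} and Corollary \ref{coro:core} apply unchanged. The generator of $\alpha$ is $\overline{d}$, and $\alpha$ commutes with the closure of every closable linear map $T:\core\to\core$ that commutes with $d$.

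\end{document}
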